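\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,bm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\bm{1}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On the logarithm in Peck's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge2$ and let $1,\alpha_1,\ldots,\alpha_d$ be a basis of a real number field. Peck showed that all but one of the inequalities $\|n\alpha_i\|\ll n^{-1/d}$ can be sharpened by a factor $(\log n)^{-1/(d-1)}$, and he conjectured that the logarithm can be shared out unequally. We prove that the exponent $1/(d-1)$ cannot be replaced by any number greater than $(d+1)/(d-1)$, whatever the field and the implied constant. We also prove the conjecture under a weaker hypothesis than that of Dhanda, Flynn and Haynes and of Bugeaud and de Mathan, obtaining new cases in every real field of degree at least five. Finally, for every basis with $d\ge3$, we show that a single coordinate can receive more than the factor $(\log n)^{2/d}$ which their hypothesis allows.
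\end{abstract}

\maketitle

\section{Introduction}

Littlewood's conjecture asserts that $\liminf n\|n\alpha_1\|\|n\alpha_2\|=0$ for all real $\alpha_1,\alpha_2$, where $\|\cdot\|$ is the distance to $\Z$. Cassels and Swinnerton-Dyer \cite{CS} verified it for pairs from a cubic field, and Peck \cite{P} found a quantitative version in every degree. Throughout this paper $d\ge2$, and $1,\alpha_1,\ldots,\alpha_d$ is a basis of a real number field $K$. Peck's theorem says that, for $\kappa=1/(d-1)$ and a suitable $C$, infinitely many integers $n\ge2$ satisfy
\begin{equation}\label{eqn.Peck}
\|n\alpha_1\|\le Cn^{-1/d},\qquad \|n\alpha_i\|\le Cn^{-1/d}(\log n)^{-\kappa}\quad(2\le i\le d).
\end{equation}

It is natural to ask how large $\kappa$ can be. Following related work of Moshchevitin, de Mathan showed in 2009, by Baker's method, that for each $C$ there is a $\kappa$ for which \eqref{eqn.Peck} has only finitely many solutions (see the introductions of \cite{BM,DFH}). His exponent depends on the basis and on $C$. It therefore does not exclude that every $\kappa$ is attainable with a large enough constant. Our first result gives a bound which depends only on the degree, never exceeds $3$, and tends to $1$ as $d\to\infty$.

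\begin{theorem}\label{thm.Upper}
If $\kappa>(d+1)/(d-1)$ then, for every $C>0$, the system \eqref{eqn.Peck} has only finitely many solutions.
\end{theorem}

The proof, which is ineffective, runs as follows. A solution of \eqref{eqn.Peck} gives an integer vector at which $d-1$ linear forms in logarithms are small. From many solutions of very different sizes we build an interpolation determinant at about $S^d$ points of a torus, where $S$ is a large parameter. The set of points is Galois stable, so the square of the determinant is rational. On the other hand, the points lie very close to only $2S+1$ analytic submanifolds, and this makes the determinant too small.

Interpolation with widely separated weights was introduced in OpenAI's proof that $\pi$ has irrationality exponent $2$ \cite{O}. It was extended to other points of the torus by Liu, Jiang and Zhang \cite{LJZ}, and to quotients of logarithms by Chudnovsky \cite{C1}. The use of the group generated by Galois conjugates appears in \cite{C2,CC}. The closest of these papers is \cite{CC}, which bounds a single linear form in logarithms of positive algebraic numbers. For totally real $K$, applying that bound to one of our forms leads to an exponent which grows with $d$. We use the $d-1$ forms simultaneously, and we exploit the fact that one coordinate of the integer vector equals $1$.

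Peck also conjectured that the equal factors $(\log n)^{1/(d-1)}$ may be replaced by any functions $f_2,\ldots,f_d\ge1$ with product $\log n$. Given $T\ge3$, call real numbers $f_2,\ldots,f_d\ge1$ \emph{admissible} if their product is $\log T$, and consider the system
\begin{equation}\label{eqn.Weighted}
1\le n\le T,\qquad\|n\alpha_1\|\le Cn^{-1/d},\qquad\|n\alpha_i\|\le Cn^{-1/d}/f_i\quad(2\le i\le d).
\end{equation}
If the $f_i$ are non-decreasing functions of $T$, then solubility for all large $T$ implies the conjecture for these functions. Dhanda, Flynn and Haynes \cite[Theorem 5]{DFH} and, independently, Bugeaud and de Mathan \cite[Theorem 1.1]{BM} solved \eqref{eqn.Weighted} under the hypothesis
\begin{equation}\label{eqn.Old}
\max_if_i\le c\min_if_i^2.
\end{equation}
The hypothesis is removed in \cite[Theorem 3]{DFH} for the basis $1,\sqrt{ab},\sqrt a,\sqrt b$ of a biquadratic field.

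Our second theorem contains both results. Put $\alpha_0=1$ and let $\alpha_0^*,\ldots,\alpha_d^*$ be the dual basis for the trace form. Call a triple $(i,j,l)\in\{2,\ldots,d\}^3$ \emph{linked} if the expansion of $\alpha_j^*\alpha_l^*/\alpha_1^*$ in this basis involves $\alpha_0^*$ or $\alpha_i^*$.

\begin{theorem}\label{thm.Linked}
For each $c>0$ there are $C$ and $T_0$, depending only on $c$ and the basis, such that \eqref{eqn.Weighted} is soluble for all $T\ge T_0$ and all admissible $f_2,\ldots,f_d$ with
\[
f_i\le cf_jf_l\quad\text{for every linked triple }(i,j,l).
\]
\end{theorem}

Hypothesis \eqref{eqn.Old} is the same inequality imposed on all triples. For many natural bases this is more than is needed.

\begin{corollary}\label{cor.Cases}
The conclusion of Theorem \ref{thm.Linked} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $K=\Q(\rho)$, $\alpha_i=\rho^{d+1-i}$ for $1\le i\le d$, and $f_i\le cf_jf_l$ whenever $i\le j+l-1$.
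\item[(b)] The rational span of $1,\alpha_{k+1},\ldots,\alpha_d$ is a vector space over a subfield of degree $k$, where $2\le k<d$, and $f_2=\cdots=f_k=1$, $f_{k+1}=\cdots=f_d$.
\item[(c)] $d=3$, $\alpha_3$ is quadratic, and either $f_2\le cf_3^2$ or $\alpha_2$ is also quadratic.
\end{enumerate}
\end{corollary}

For example, let $\rho$ be any real algebraic number of degree $d+1$. By (a), for all large $T$ there is a positive integer $n\le T$ with
\[
\|n\rho^k\|\ll n^{-1/d}(\log T)^{-\frac{2(d-k)}{d(d-1)}}\qquad(1\le k\le d).
\]
Here $\max f_i=\min f_i^{\,d-1}$, so \eqref{eqn.Old} fails as soon as $d\ge4$.

Under \eqref{eqn.Old} every $f_i$ is $O((\log T)^{2/d})$. Our last result passes this limit for an arbitrary basis, by counting lattice points near a curved hypersurface.

\begin{theorem}\label{thm.Curved}
There is an absolute constant $\epsilon>0$ with the following property. If $d\ge3$ then, for all sufficiently large $T$, there is a positive integer $n\le T$ with
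\[
\|n\alpha_i\|\ll n^{-1/d}\quad(1\le i<d),\qquad\|n\alpha_d\|\ll n^{-1/d}(\log T)^{-2/(d-\epsilon)}.
\]
\end{theorem}

Two questions remain open. First, we do not determine the supremum of the attainable $\kappa$ in \eqref{eqn.Peck}. We expect it to be $1/(d-1)$. Second, we do not settle Peck's conjecture, which predicts the exponent $1$ in Theorem \ref{thm.Curved}. If the $f_i$ are allowed to be arbitrary functions of $n$, then the conjecture is equivalent to the attainability of $\kappa=1$, since for each $n$ one may assign the whole logarithm to the largest of $\|n\alpha_2\|,\ldots,\|n\alpha_d\|$. In that reading, Theorem \ref{thm.Upper} shows that the conjecture becomes false when $\log n$ is raised to any power greater than $1+2/(d-1)$.

\medskip
\noindent\textbf{Notation:} For vectors, $|\cdot|$ is the sup norm. Products and exponentials of vectors are taken coordinatewise, $\one=(1,\ldots,1)$, and $y^{\ba}=\prod_jy_j^{a_j}$. We write $\mathrm e(x)=e^{2\pi\mathrm ix}$. Implied constants may depend on the basis and on the constants in the statement being proved.

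\section{Background from algebraic number theory}

We use the setting of \cite{P,DFH}, but we keep track of multiplication. Let $\sigma_0,\ldots,\sigma_d$ be the embeddings of $K$ in $\C$, with $\sigma_0$ the identity. The set
\[
V=\{\xi\in\C^d:\ \xi_k=\overline{\xi_l}\text{ whenever }\sigma_k=\overline{\sigma_l}\}
\]
is a real algebra of dimension $d$, and $\sigma=(\sigma_1,\ldots,\sigma_d)$ embeds $K$ in it. Define real linear forms on $V$ by
\[
\Psi_i(\xi)=\sum_{k=1}^d\sigma_k(\alpha_1^*)\bigl(\sigma_k(\alpha_i)-\alpha_i\bigr)\xi_k\qquad(1\le i\le d).
\]
For $s\in K$ we have
\begin{equation}\label{eqn.Error}
\Psi_i\bigl(\sigma(s/\alpha_1^*)\bigr)=\Tr(\alpha_is)-\alpha_i\Tr(s).
\end{equation}
Hence the vectors $\bb_j=\sigma(\alpha_j^*/\alpha_1^*)$, $1\le j\le d$, form the basis of $V$ dual to the $\Psi_i$. Note that $\bb_1=\one$.

Let $\Lambda^*=\Z\alpha_0^*+\cdots+\Z\alpha_d^*$, and let $U$ be the group of units $u$ which are positive at every real embedding and satisfy $u\Lambda^*=\Lambda^*$. It has finite index in the unit group of $K$. Put
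\[
\Gamma=\{v\in V:\ e^v\in\sigma(U)\}.
\]
By Dirichlet's unit theorem, taking real parts maps $\Gamma$ onto a lattice in $V\cap\R^d$. The kernel is $V\cap(2\pi\mathrm i\Z)^d$. Therefore $\Gamma$ is a lattice in $V$.

\begin{lemma}\label{lem.Dictionary}
There are constants $t_0>0$ and $0<\epsilon_0<1$ such that the following hold for every $v=-t\one+\zeta\in\Gamma$, where $t\in\R$ and $\zeta\in V$.
\begin{enumerate}
\item[(a)] If $|\zeta|\le1$ and $t_0\le t\le(\log T)/(2d)$, then there is a positive integer $n\le T$ with $\|n\alpha_i\|\ll n^{-1/d}|\Psi_i(e^\zeta)|$ for $1\le i\le d$.
\item[(b)] If $v\ne0$ and $|\zeta|\le\epsilon_0$, then $|t|\ge t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e^v=\sigma(u)$. In (a) we have $u\asymp e^{dt}$, since $u$ has norm $1$. For $t_0$ large, the integer $n=|\Tr(\alpha_1^*u)|$ therefore satisfies $n\asymp e^{dt}$ and $1\le n\le e^{2dt}\le T$. By \eqref{eqn.Error} with $s=\alpha_1^*u\in\Lambda^*$, we have $\|n\alpha_i\|\le e^{-t}|\Psi_i(e^\zeta)|$.

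Since $\Gamma$ is discrete, (b) follows once we know that $\Gamma\cap\R\one=\{0\}$. Every conjugate of $u$ occurs equally often among $\sigma_0(u),\ldots,\sigma_d(u)$. If $d\ge2$ of these agree then $u$ is rational, and so $u=1$.
\end{proof}

\section{An interpolation lemma}

Let $b,m,S,w_1,\ldots,w_m$ be positive integers, let $D=b+m$, and let $\theta\in(0,1)$ be rational. For polynomials $P$ in $Y_1,\ldots,Y_b,X_1,\ldots,X_m$, we define the \emph{weighted degree} by giving weight $mS$ to $Y_j$ and weight $w_i$ to $X_i$.

Let $\ba_1,\ldots,\ba_m\in\Z^b$, and let $\mc Y\subset(\C^\times)^b$ be finite and nonempty. We call the points $(y,0)$, $y\in\mc Y$, the \emph{centers}. At each center we use local coordinates $z,u$ defined by
\begin{equation}\label{eqn.Local}
Y=ye^z,\qquad X_i=\ba_i\cdot z+u_i,
\end{equation}
and we give weight $m$ to $z_j$ and weight $w_i/\theta$ to $u_i$. The \emph{weighted order} of a power series is the least weight of its terms. Let $J_H(P)$ be the list of the Taylor coefficients of $P$ of weight less than $H$, at all the centers.

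The next lemma is a variant of \cite[Theorem 2.1]{O}, and its proof follows the same plan.

\begin{lemma}\label{lem.Interp}
Suppose that $S>4D^3$ and $|\mc Y|S^b\theta^m\le1/2$, and put $B=\max\{(4D^3m/\theta)^D,\,2b^2S\}$. Suppose also that, for each $i$,
\begin{enumerate}
\item[(i)] $w_i>Bw_1\cdots w_{i-1}$,
\item[(ii)] $\ba_i\cdot\nu\ne0$ for all $\nu\in\Z^b$ with $0<|\nu|\le B$,
\item[(iii)] the numbers $y^{\ba_i}$, $y\in\mc Y$, are distinct.
\end{enumerate}
Then there are arbitrarily large integers $H$ for which $J_H$ is surjective on the polynomials of weighted degree at most $H$.
\end{lemma}

\begin{proof}
Put $\tau=1/(4D)$. Let $\mc C\subset\C^D$ be an irreducible curve through a center, and let $p$ run over the points of its smooth complete model. Define
\begin{align*}
\delta(\mc C)&=\sum_p\max_{i,j}\Bigl\{0,\ -\frac{\ord_pY_j}{mS},\ -\frac{\ord_pX_i}{w_i}\Bigr\},\\
\mu(\mc C)&=\sum_{p\text{ above a center}}\min_{i,j}\Bigl\{\frac{\ord_pz_j}{m},\ \frac{\theta\ord_pu_i}{w_i}\Bigr\}.
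\end{align*}
A polynomial of weighted degree at most $N$ has at most $N\delta(\mc C)$ poles on this model. A polynomial of weighted order at least $N$ at every center on $\mc C$ has at least $N\mu(\mc C)$ zeros. We first prove that
\begin{equation}\label{eqn.Curve}
\delta(\mc C)\ge(1+\tau)\mu(\mc C).
\end{equation}

\noindent\emph{A subvariety containing the curve.}\quad Suppose that \eqref{eqn.Curve} fails. For large $N$ there is a nonzero polynomial $P$ of weighted degree at most $N$ and of weighted order at least $(1+2\tau)N$ at every center. Indeed, the ratio of the number of conditions to the number of coefficients tends to $(1+2\tau)^D|\mc Y|S^b\theta^m<1$.

On $G=(\C^\times)^b\times\C^m$ consider the commuting vector fields
\[
Y_j\frac{\partial}{\partial Y_j}+\sum_ia_{ij}\frac{\partial}{\partial X_i}\quad(1\le j\le b),\qquad\frac{\partial}{\partial X_i}\quad(1\le i\le m).
\]
We call them the \emph{frame}. At every center they equal $\partial/\partial z_j$ and $\partial/\partial u_i$, and we give them the weights of $z_j$ and $u_i$. They do not increase weighted degrees. Comparing zeros and poles, we see that every derivative of $P$ of weight at most $\tau N$ vanishes on $\mc C$.

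For $0\le r\le D$, let $\mathfrak a_r$ be the ideal generated by the derivatives of weight at most $r\tau N/D$, and let $Z_r$ be its zero set in $G$. The largest dimension of a component of $Z_r$ containing $\mc C\cap G$ is non-increasing in $r$, and lies between $1$ and $D-1$. So for some $r<D$ the sets $Z_r$ and $Z_{r+1}$ have a common component $Z\supset\mc C\cap G$. Let $k\ge1$ be its codimension, let $(\mc O,\mathfrak m)$ be the local ring of $G$ along $Z$, and let $\ell$ be the length of $\mc O/\mathfrak a_r\mc O$.

Let $I$ be a set of $k$ frame fields forming a basis of the normal space at a general point of $Z$. Let $I'$ be a set of $k$ of the coordinates $Y_j,X_i$ whose ordinary partial derivatives form such a basis. Write $\Pi(I)$ and $\Pi(I')$ for the products of their weights. We claim that
\begin{equation}\label{eqn.Length}
\frac{(\tau N/D)^k}{k!\,\Pi(I)}\le\ell\le\frac{N^k}{\Pi(I')}.
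\end{equation}

For the lower bound, list by increasing order the monomials $\partial^\beta$ in the fields of $I$ which have weight at most $\tau N/D$. Their number is at least the left side of \eqref{eqn.Length}. The elements of $\mc O$ sent into $\mathfrak m$ by an initial segment of this list form an ideal, and this ideal contains $\mathfrak a_r$ because $Z\subset Z_{r+1}$. These ideals decrease strictly, as one sees by testing on monomials in generators of $\mathfrak m$ which are dual to $I$ modulo $\mathfrak m$.

For the upper bound, note that the coordinates outside $I'$ form a transcendence basis on $Z$. Over an algebraic closure of the field they generate, $\mathfrak a_r$ has an isolated zero of length $\ell$. Move this zero to the origin, and replace each variable of weight $w$ by the $w$th power of a new variable. The length becomes $\ell\,\Pi(I')$, and the generators now have ordinary degree at most $N$. B\'ezout's inequality, applied to $k$ generic linear combinations of them, proves the claim.

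From \eqref{eqn.Length} we obtain
\begin{equation}\label{eqn.Compare}
\Pi(I')\le(4D^3)^k\,\Pi(I).
\end{equation}
If every $\partial/\partial X_i$ were tangent to $Z$, this would read $(mS)^k\le(4D^3m)^k$, which is false. So there is a largest $i$ for which $\partial/\partial X_i$ is not tangent to $Z$, and we may choose $I'$ to contain $X_i$.

The frame fields other than $\partial/\partial X_i$ span the kernel of the form $dX_i-d\log Y^{\ba_i}$. If this form were nonzero on $Z$, we could choose $I$ among these fields. Then $I$ would contain no $\partial/\partial X_j$ with $j\ge i$, and \eqref{eqn.Compare} would give $w_i\le Bw_1\cdots w_{i-1}$, contrary to (i). Hence $dX_i=d\log Y^{\ba_i}$ on $Z$. An exact differential has no residues, so $Y^{\ba_i}$ has neither zeros nor poles on a normal projective model of $Z$. It is therefore constant on $Z$, and so on $\mc C$. By (iii), $\mc C$ contains just one center $(y,0)$.

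\smallskip
\noindent\emph{Curves through one center.}\quad If $Y$ is constant on $\mc C$, then some $X_j=u_j$ is not. Counting its zeros and poles gives $\mu(\mc C)\le\theta\delta(\mc C)$. Since $\theta^m\le1/2$ and $(1+\tau)^m<2$, this implies \eqref{eqn.Curve}.

Otherwise the vectors $\nu_p=(\ord_pY_j)_j$ span a nonzero subspace $E\subset\R^b$ orthogonal to $\ba_i$. By (ii), every nonzero vector of $E\cap\Z^b$ is longer than $B$. Apply Minkowski's theorem to this lattice and to its dual, and extend the resulting linear form to $\Z^b$. This gives a $\psi\in\Z^b$, not orthogonal to $E$, with $|\psi\cdot\nu|\le(b/B)\sum_j|\nu_j|$ for $\nu\in E$. The function $Y^\psi-y^\psi$ is nonconstant on $\mc C$ and has at least $m\mu(\mc C)$ zeros. Its number of poles is
\[
\frac12\sum_p|\psi\cdot\nu_p|\le\frac{b^2}{B}\,mS\,\delta(\mc C)\le\frac m2\,\delta(\mc C).
\]
Again \eqref{eqn.Curve} follows. In both cases we have a contradiction, so \eqref{eqn.Curve} is proved.

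\smallskip
\noindent\emph{Surjectivity.}\quad Let $R$ be a positive integer which is an integer multiple of every weight. Embed $\C^D$ in projective space by the monomials of weighted degree at most $R$. Let $\overline G$ be the closure of the image and $\mc L$ its hyperplane bundle. Let $\mc I$ be the ideal sheaf which is trivial away from the centers, and whose completion at each center is generated by the $z_j^{R/m}$ and the $u_i^{R\theta/w_i}$. Let $\pi$ be the blow-up of $\mc I$, with exceptional divisor $\mc E$.

On the strict transform of $\mc C$, the classes $\pi^*\mc L$ and $\mc E$ have degrees $R\delta(\mc C)$ and $R\mu(\mc C)$. Every curve not of this kind either misses $\mc E$ or is contracted by $\pi$, and $-\mc E$ is $\pi$-ample. Thus $\pi^*\mc L-(1+\tau)\mc E$ is nef, by \eqref{eqn.Curve}. Since $\pi^*\mc L-s\mc E$ is ample for small $s>0$, the convex combination $\pi^*\mc L-\mc E$ is ample.

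For large $q$, the cohomology of $q(\pi^*\mc L-\mc E)$ equals that of $\mc L^q\otimes\mc I^q$ \cite[Lemma 5.4.24]{L}. By Serre vanishing, $H^0(\overline G,\mc L^q)$ therefore surjects onto the sections of $\mc L^q\otimes(\mc O_{\overline G}/\mc I^q)$. For large $q$, every global section of $\mc L^q$ is the restriction of a form of degree $q$, and so is a polynomial of weighted degree at most $qR$. Elements of $\mc I^q$ have weighted order at least $qR$. The lemma follows, with $H=qR$.
\end{proof}

\section{Proof of Theorem \ref{thm.Upper}}

Suppose that \eqref{eqn.Peck} has infinitely many solutions.

\smallskip
\noindent\emph{Reduction to linear forms.}\quad For a solution $n$, let $p_i$ be the integer nearest to $n\alpha_i$, and put $s=n\alpha_0^*+\sum_ip_i\alpha_i^*$. By \eqref{eqn.Error},
\[
\sigma(s/\alpha_1^*)=\sum_{i=1}^d(p_i-n\alpha_i)\bb_i.
\]
Thus $|\sigma(s)|\ll n^{-1/d}$ and $s=n+o(1)$. The norms of the numbers $s\in\Lambda^*$ are therefore bounded, so these numbers lie in finitely many cosets of $U$. Their norms are also bounded away from zero, which forces $|p_1-n\alpha_1|\asymp n^{-1/d}$ for large $n$.

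Put $t=-\log|p_1-n\alpha_1|$. For one choice of sign, the number $\gamma=\pm s/\alpha_1^*$ satisfies
\begin{equation}\label{eqn.NearLine}
\sigma(\gamma)=e^v,\qquad v=-t\one+O(t^{-\kappa})\in V,\qquad\log|\gamma|=dt+O(1).
\end{equation}
Infinitely many of these $v$ lie in one coset of $\Gamma$. Among all subgroups of $\Gamma$ having a coset with infinitely many of them, choose one of least rank $b-1$, and discard the solutions outside that coset. Then $2\le b\le d+1$, and
\[
v=a_1v_1+\cdots+a_bv_b,\qquad\ba=(a_1,\ldots,a_b)\in\Z^b,\qquad a_1=1,\qquad|\ba|\asymp t,
\]
where $v_1$ is one of the $v$ and $v_2,\ldots,v_b$ is a basis of the subgroup. By minimality, each nonzero $\nu\in\Z^b$ is orthogonal to only finitely many of the vectors $\ba$.

Write $e^{v_j}=\sigma(\gamma_j)$ and $v_j=(v_{j1},\ldots,v_{jd})$. Let $v_{j0}$ be a logarithm of $\gamma_j$, real for $j\ge2$. For $h=(h_0,\ldots,h_d)\in\Z^{d+1}$ with $\sum h_k=0$, put
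\[
z_h=\Bigl(\sum_{k=0}^dh_kv_{jk}\Bigr)_{1\le j\le b},\qquad y_h=e^{z_h}=\Bigl(\prod_{k=0}^d\sigma_k(\gamma_j)^{h_k}\Bigr)_{1\le j\le b}.
\]
Let $\omega=t+\sum_ja_jv_{j0}$. Then \eqref{eqn.NearLine} gives
\begin{equation}\label{eqn.Forms}
\ba\cdot z_h=h_0\omega+O\bigl(|h|\,|\ba|^{-\kappa}\bigr),\qquad\omega=(d+1)t+O(1).
\end{equation}

Galois conjugation acts on the points $y_h$ by permuting the coordinates of $h$, and it permutes these transitively. So if $h\ne0$, some conjugate of $y_h$ has the form $y_{h'}$ with $h'_0\ne0$. By \eqref{eqn.Forms} we have $|y_{h'}^{\ba}|\ne1$ for large $\ba$. Hence, for each $h\ne0$, we have $y_h^{\ba}\ne1$ for all but finitely many $\ba$. In particular the points $y_h$ are distinct.

\smallskip
\noindent\emph{Choice of parameters.}\quad Choose $\delta>0$ and rational numbers $0<\theta<A_2<A_1<1$ with
\begin{equation}\label{eqn.Param}
\begin{gathered}
\theta<e^{-(b+d)\delta},\qquad A_1<\theta e^{d\delta},\qquad A_2<\theta e^{(d-1)\delta},\\
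c_0:=\kappa(A_2-\theta)-(1-A_1)>0.
\end{gathered}
\end{equation}
This is possible because equality in the first three conditions would give $c_0=(\kappa(d-1)-b)\delta+O(\delta^2)$, and $\kappa(d-1)>d+1\ge b$. From now on, implied constants may depend on everything chosen so far, but not on the later choices.

Let $m$ be a large integer, let $S=\lceil e^{\delta m}\rceil$, and let $\mc Y=\{y_h:|h|\le S\}$, so that $|\mc Y|\asymp S^d$. For large $m$ we have $S>4D^3$ and $|\mc Y|S^b\theta^m\le1/2$.

Next choose solutions $\ba_1,\ldots,\ba_m$, with corresponding numbers $\omega_i$, and put $w_i=\lceil\log|\ba_i|\rceil$. Taking each $\ba_i$ large enough in turn, we can satisfy (i)--(iii) of Lemma \ref{lem.Interp}, and also $w_i\ge m\log S$. Finally let $H$ be given by that lemma, and large in terms of all these choices. Any factor polynomial in $H$ is then $e^{O(H/m)}$. So is any factor $O(S)^{\beta_1+\cdots+\beta_m}$ with $w\cdot\beta\le H$.

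The list $J_H(P)$ has length
\begin{equation}\label{eqn.Rows}
M\sim\frac{|\mc Y|\,\theta^mH^D}{D!\,m^b\,w_1\cdots w_m}\qquad(H\to\infty).
\end{equation}
By Lemma \ref{lem.Interp}, there are $M$ monomials $Y^\lambda X^\beta$ of weighted degree at most $H$ whose images under $J_H$ are the columns of a matrix with determinant $\Delta\ne0$.

\smallskip
\noindent\emph{A lower bound for $\Delta$.}\quad Let $T_i=\lfloor w_i/(\theta m)\rfloor$, and let $L_i(x)$ be the Taylor polynomial of $\log(1+x)$ of degree $T_i$. At each center put
\[
z_j'=e^{z_j}-1,\qquad u_i'=X_i-\sum_ja_{ij}L_i(z_j').
\]
These differ from $z_j$ and $u_i$ by terms of strictly greater weight. Using them in place of $z,u$ multiplies our matrix by a unipotent matrix, and so does not change $\Delta$.

In the new coordinates, an entry in the column of $Y^\lambda X^\beta$ at the center $(y_h,0)$ is $y_h^\lambda$ times a rational number independent of $h$. The denominator of this rational number divides
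\[
\prod_i\operatorname{lcm}(1,\ldots,T_i)^{\beta_i}\le4^{H/(\theta m)}.
\]
Since $|h|\sum_j\lambda_j\le H/m$, the numbers $y_h^\lambda$ also have a common denominator $e^{O(H/m)}$. Thus $Q\Delta$ is an algebraic integer for some positive integer $Q\le e^{O(MH/m)}$. Galois conjugation only permutes the rows, so $(Q\Delta)^2$ is a nonzero rational integer. Therefore
\begin{equation}\label{eqn.Lower}
\log|\Delta|\ge-O(MH/m).
\end{equation}

\smallskip
\noindent\emph{An upper bound for $\Delta$.}\quad We return to the coordinates \eqref{eqn.Local}. Let $P$ be a combination of the chosen monomials whose coefficient vector has Euclidean length $1$. Fix $\varrho\asymp S$ with $|z_h|+1\le\varrho$ for all $|h|\le S$. For each integer $l$ with $|l|\le S$, define
\begin{align*}
\Theta_l(z,u)&=P\bigl(e^z,(\ba_i\cdot z-l\omega_i+u_i)_i\bigr)=\sum_{w\cdot\beta\le H}\Theta_{l\beta}(z)u^\beta,\\
\Phi_l(z,u)&=\Theta_l(z,u-z_1\one)=\sum_{w\cdot\beta\le H}\Phi_{l\beta}(z)u^\beta.
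\end{align*}
For $|z|\le e^{\kappa+1}\varrho$ and $|u_i|\le e^{w_i}$, the arguments of $P$ satisfy $|Y^\lambda|\le e^{O(H/m)}$ and $|X_i|\ll Se^{w_i}$. Cauchy's inequality therefore gives
\begin{equation}\label{eqn.Trivial}
|\Phi_{l\beta}(z)|\le e^{H-w\cdot\beta+O(H/m)}\qquad(|z|\le e^{\kappa+1}\varrho).
\end{equation}
Estimating $P$ in the same way on the unit polydisc at each center shows that $J_H(P)$ has Euclidean length at most $e^{2H}$. We now impose two sets of linear conditions on $P$ which make it much shorter.

Because $a_{i1}=1$, the variable $z_1$ enters $\Phi_{l\beta}$ only through $e^{z_1}$. So $\Phi_{l\beta}$ is a polynomial in $e^{z_1}$ of degree at most $H/(mS)$, whose coefficients are entire functions of $z_2,\ldots,z_b$. Our first conditions are that these coefficients vanish to order at least $H$ at the origin, for every $l$ and every $\beta$ with $w\cdot\beta\le A_1H$.

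For such $\beta$, the Schwarz lemma improves \eqref{eqn.Trivial} by a factor $e^{-H}$ on $|z|\le e^\kappa\varrho$. On this polydisc every $\Phi_{l\beta}$ is therefore bounded by $e^{(1-A_1)H+O(H/m)}$. Translating $u$ by $z_1\one$ costs only a factor $e^{O(H/m)}$, so for all $l$ and $\beta$,
\begin{equation}\label{eqn.First}
|\Theta_{l\beta}(z)|\le e^{(1-A_1)H+O(H/m)}\qquad(|z|\le e^\kappa\varrho).
\end{equation}

Our second conditions are that $\Theta_{l\beta}$ vanish to order at least $H$ at the origin, for every $l$ and every $\beta$ with $w\cdot\beta\le A_2H$. For such $\beta$, the Schwarz lemma improves \eqref{eqn.First} by a factor $e^{-\kappa H}$ on $|z|\le\varrho$.

At the center $(y_h,0)$, the expansion of $P$ is $\Theta_{h_0}(z_h+z,u+\varepsilon)$, where $\varepsilon_i=h_0\omega_i-\ba_i\cdot z_h$. By \eqref{eqn.Forms} we have $|\varepsilon_i|\ll Se^{-\kappa w_i}$. The coefficient of $u^{\beta'}$ in this expansion is
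\[
\sum_{\beta\ge\beta'}\binom{\beta}{\beta'}\varepsilon^{\beta-\beta'}\,\Theta_{h_0\beta}(z_h+z).
\]
Only those $\beta'$ with $w\cdot\beta'<\theta H$ contribute to $J_H$. In the terms with $w\cdot\beta>A_2H$ we then have $|\varepsilon^{\beta-\beta'}|\le e^{-\kappa(A_2-\theta)H+O(H/m)}$, and the other terms carry the factor $e^{-\kappa H}$. So the sum is at most $e^{-c_0H+O(H/m)}$ for $|z|\le1$. By Cauchy's inequality, $J_H(P)$ has length at most $e^{-c_0H/2}$, provided that $m$ is large.

The number $M'$ of conditions imposed satisfies
\[
M'\ll\frac{S\,H^D}{m!\,w_1\cdots w_m}\Bigl(\frac{A_1^m}{S}+A_2^m\Bigr).
\]
By \eqref{eqn.Rows},
\[
\frac{M'}{M}\ll m^{2b}\Bigl(\frac{A_1^m}{\theta^mS^d}+\frac{A_2^m}{\theta^mS^{d-1}}\Bigr),
\]
which tends to $0$ as $m\to\infty$, by \eqref{eqn.Param}. All singular values of our matrix are at most $e^{2H}$, and at least $M-M'$ of them are at most $e^{-c_0H/2}$. For large $m$ this gives $\log|\Delta|\le-c_0MH/4$, contradicting \eqref{eqn.Lower}. Theorem \ref{thm.Upper} follows.

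\section{Unequal weights: proofs of Theorems \ref{thm.Linked} and \ref{thm.Curved}}

In this section $X=(\log T)/(2d)$. We use the coordinates $t,x_2,\ldots,x_d$ on $V$ given by $v=-t\one+\zeta$, where $\zeta=\sum_{j\ge2}x_j\bb_j$.

\smallskip
\noindent\emph{Proof of Theorem \ref{thm.Linked}:}\quad Put $f_1=1$, and define a norm on $V$ by $N(\xi)=\sum_if_i|\Psi_i(\xi)|$. For $i,j,l\ge2$, equation \eqref{eqn.Error} shows that $\Psi_i(\bb_j\bb_l)=0$ unless $(i,j,l)$ is linked. Since $\bb_1=\one$, the hypothesis gives $N(\bb_j\bb_l)\le c'f_jf_l$ for all $j,l\ge1$, where $c'\ge1$ depends only on $c$ and the basis. Hence
\[
N(\xi\xi')\le c'N(\xi)N(\xi'),\qquad\text{and so}\qquad N(e^\zeta)\le e^{c'N(\zeta)}.
\]

Consider the box $|t|\le X$, $|x_j|\le\mu_j/f_j$, whose volume is a constant times $\prod\mu_j$. Take every $\mu_j$ to be a small constant, except at one index where $f_j$ is largest. At that index take a constant $\mu_j$ large enough for Minkowski's theorem to apply. Since the largest $f_j$ is at least $(\log T)^{1/(d-1)}$, we have $|\zeta|\le\epsilon_0$ on the box when $T$ is large.

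The box contains a nonzero point of $\Gamma$, and by symmetry and Lemma \ref{lem.Dictionary}(b) we may assume that $t\ge t_0$. At this point $N(\zeta)\ll1$, so $N(e^\zeta)\ll1$. This says that $|\Psi_i(e^\zeta)|\ll1/f_i$ for all $i$, and Lemma \ref{lem.Dictionary}(a) finishes the proof.

\smallskip
\noindent\emph{Proof of Corollary \ref{cor.Cases}:}\quad Let $E_j$ be the rational span of $\alpha_1^*,\ldots,\alpha_j^*$. It is the orthogonal complement of $1,\alpha_{j+1},\ldots,\alpha_d$.

In (a), let $P$ be the minimal polynomial of $\rho$. By Euler's formula, $\Tr(\rho^k/P'(\rho))=0$ for $0\le k<d$, so $E_j$ is spanned by the $\rho^k/P'(\rho)$ with $0\le k<j$. Thus $\alpha_j^*\alpha_l^*/\alpha_1^*\in E_{j+l-1}$ when $j+l-1\le d$, and every linked triple has $i\le j+l-1$.

In (b), the space $E_k$ is a line over the subfield, so $E_k/\alpha_1^*$ is that subfield. Hence no triple with $j,l\le k<i$ is linked.

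In (c), the only triples which impose a condition are $(3,2,2)$ and $(2,3,3)$. By the argument for (b), the first is not linked if $\alpha_3$ is quadratic, and the second is not linked if $\alpha_2$ is quadratic.

\smallskip
\noindent\emph{Proof of Theorem \ref{thm.Curved}:}\quad Let $\epsilon=2^{-18}$, define $\eta$ by $X=\eta^{\epsilon-d}$, and put $W=\eta^{-\epsilon}$. Write $x=(x_2,\ldots,x_{d-1})$, $y=x_d$, and
\[
F(\zeta)=\Psi_d(e^\zeta)=\sum_{k=1}^dc_ke^{\zeta_k}=\Psi_d(\zeta)+\tfrac12\Psi_d(\zeta^2)+O(|\zeta|^3).
\]
By Lemma \ref{lem.Dictionary}(a) it is enough to find, for all large $X$, a point $-t\one+\zeta\in\Gamma$ with
\begin{equation}\label{eqn.Goal}
t_0\le t\le X,\qquad|\zeta|\le1,\qquad|F(\zeta)|\le C_1\eta^2,
\end{equation}
where $C_1$ is a large constant depending on the basis.

Suppose first that some $c_k$ vanish. Choose a nonzero $\xi\in V$ supported on these indices, so that $F$ is invariant under translation by $\R\xi$. Extend $\one,\xi$ to a basis of $\ker\Psi_d$, and adjoin $\bb_d$. In this basis, the box with half-sides $X,\eta^{1/2},\eta,\ldots,\eta,\eta^2$ has volume $\asymp X\eta^{d-1/2}$, which tends to infinity. Minkowski's theorem and Lemma \ref{lem.Dictionary}(b) give \eqref{eqn.Goal}.

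Now suppose that no $c_k$ vanishes. The bilinear form $\Psi_d(\xi\xi')$ is then nondegenerate on $V$. The orthogonal complement of $\one$ is $\ker\Psi_d$, so the form is also nondegenerate on $\ker\Psi_d/\R\one$. It follows that near $(x,y)=0$ the set $F=0$ is an analytic graph $y=G(x)$ with nonsingular Hessian, and that $|F|\ll|y-G(x)|$ there. Assume that \eqref{eqn.Goal} has no solution along some sequence $X\to\infty$.

\smallskip
\noindent\emph{The dual lattice.}\quad The box $|t|\le X$, $|x|\le\eta$, $|y|\le\eta^2$ has volume $\asymp1/W$, and by our assumption it contains no nonzero point of $\Gamma$. Write points of the dual lattice $\widehat\Gamma$ as $h=(h_0,h')$, with $h'=(h_x,h_y)$. Let $B^*$ be the box $|h_0|\le1/X$, $|h_x|\le\eta^{-1}$, $|h_y|\le\eta^{-2}$. By Mahler's duality theorem and Minkowski's second theorem, the successive minima of $B^*$ with respect to $\widehat\Gamma$ are all $O(1)$, and their product is $\asymp1/W$. Consequently:
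\begin{enumerate}
\item[(A)] every translate of $B^*$ contains $O(W)$ points of $\widehat\Gamma$;
\item[(B)] the first minimum, and the product of the first two, are both $\gg1/W$.
\end{enumerate}

Call a nonzero $h\in\widehat\Gamma$ \emph{short} if $|h_0|\le W/X$ and $|h'|\le\eta^{-1/2}$. When $B^*$ is rescaled to a cube, two short vectors span an area $O(W\eta^{1/2})$. By (B), the short vectors, if there are any, are therefore integer multiples of a single short vector $p$. Moreover $|p'|\to\infty$. Otherwise $p$ would be constant along a subsequence, with $p_0=0$, contrary to (B).

Since $d\ge3$, Minkowski's theorem gives a nonzero $g\in\widehat\Gamma$ with
\begin{equation}\label{eqn.Step}
|g_0|\le\eta^{1/2}/X,\qquad(W\eta)^{-1}\ll|g'|\le\eta^{-7/4},
\end{equation}
where the lower bound follows from (B). Passing to a subsequence, we may assume that the directions of $g'$ and $p'$ converge.

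\smallskip
\noindent\emph{Choosing a piece of the graph.}\quad Regard $h'$ as a linear form $\sum_k\ell_k(h')\xi_k$ on $V$ which vanishes at $\one$. The only linear relation between the forms $\ell_k$ is $\sum\ell_k=0$. The normals to the graph with $h_y>0$ fill an open cone. If $h'$ is such a normal at $\zeta$, then $(\ell_k(h'))_k$ is a positive multiple of $(c_ke^{\zeta_k})_k$, and so $h'(\zeta)$ equals
\[
\phi(h')=\sum_k\ell_k(h')\log\bigl(\ell_k(h')/c_k\bigr).
\]
For $r\ge2$, the $r$th derivative of $\phi$ in a direction $\nu\ne0$ is
\[
(-1)^r(r-2)!\sum_k\ell_k(\nu)^r/\ell_k(h')^{r-1}.
\]
This is not identically zero, because for $d\ge3$ no two of the $\ell_k$ are proportional.

We can therefore fix a small closed cone $\mc K$ of normals, with nonempty interior, having two properties. The limiting direction of $p'$ is not in $\pm\mc K$, and the derivatives of $\phi$ of orders $3,\ldots,11$ in the limiting direction of $g'$ do not vanish on $\mc K$. Fix a nonzero smooth function $\psi(x)\ge0$, of small support, over which the normals lie in the interior of $\mc K$. Put
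\[
I(h')=\int\psi(x)\,\mathrm e\bigl(-h_x\cdot x-h_yG(x)\bigr)\,dx.
\]
By the method of stationary phase \cite[Section 7.7]{H}, $I$ decays faster than any power outside $\pm\mc K$. On $\mc K$, where $h_y\asymp|h'|$, we have
\begin{equation}\label{eqn.Phase}
I(h')=h_y^{-(d-2)/2}\,\beta(h')\,\mathrm e(-\phi(h'))+O(h_y^{-d/2}).
\end{equation}
Here $\beta$ is smooth, homogeneous of degree $0$, and supported in the interior of $\mc K$.

\smallskip
\noindent\emph{Counting.}\quad Fix a nonzero smooth $\chi\ge0$ supported in $[1/2,1]$. By our assumption, the function $\chi(t/X)\,\psi(x)\,\chi((y-G(x))/\eta^2)$ vanishes on $\Gamma$. Poisson summation gives
\begin{equation}\label{eqn.Poisson}
\sum_{h\in\widehat\Gamma}\widehat\chi(Xh_0)\,\widehat\chi(\eta^2h_y)\,I(h')=0.
\end{equation}
The term $h=0$ is a positive constant. We obtain a contradiction by showing that the other terms sum to $o(1)$.

The short vectors contribute $O(|p'|^{-2})$, and by (A) the other nonzero $h$ with $|h'|\le\eta^{-1/2}$ contribute $O(1/W)$. A term with $|h'|\asymp R\ge1$ is at most a constant times
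\begin{equation}\label{eqn.Majorant}
R^{-(d-2)/2}(1+R\eta^2)^{-2d}(1+X|h_0|)^{-2}.
\end{equation}
By (A), the sum of \eqref{eqn.Majorant} over all $h$ with $|h'|\ll R$ is
\[
\ll W\bigl(R^{-1/2}+R^{1/2}\eta\bigr)^{d-2}(1+R\eta^2)^{1-2d}.
\]
This is always $O(W)$. Its sum over the dyadic $R$ with $\eta^{-1/2}\le R\le W^{-4}\eta^{-2}$ or $R\ge W\eta^{-2}$ is $o(1)$.

There remain $O(\log W)$ dyadic values with $W^{-4}\le R\eta^2\le W$. For these, the terms outside $\pm\mc K$ and the error term in \eqref{eqn.Phase} are negligible, and the terms in $-\mc K$ are the conjugates of those in $\mc K$. After a smooth dyadic partition in $h_y$, we must bound sums
\[
\Sigma=\sum_{h\in\widehat\Gamma}A(h)\,\mathrm e(-\phi(h')).
\]
Here $A$ is supported where $h'\in\operatorname{supp}\beta$ and $h_y\asymp R$. Both $A$ and its first derivatives in the variables $Xh_0$ and $h'/R$ are at most a constant times \eqref{eqn.Majorant}.

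Put $q=|g'|/R$ and $J=\lceil q^{-9/20}\rceil$. By \eqref{eqn.Step} we have $\eta^{1.01}\le q\le\eta^{1/5}$, and hence $J(X|g_0|+q)\ll\eta^{1/25}$. Replacing $h$ by $h+jg$ and averaging over $1\le j\le J$ gives
\begin{equation}\label{eqn.Shift}
\Sigma\ll W\eta^{1/25}+W\max_{A(h)\ne0}\Bigl|\frac1J\sum_{j=1}^J\mathrm e\bigl(\phi(h'+jg')\bigr)\Bigr|.
\end{equation}

For $3\le r\le11$, the $r$th derivative of the phase with respect to $j$ has absolute value $\asymp Rq^r$. Since $Rq^2\gg W^{-3}$ and $Rq^{11}\le q^{1/10}$, we can choose $r$ in this range so that $\lambda=Rq^r$ lies in $[q^{11/10},q^{1/10}]$. Van der Corput's $r$th derivative test \cite[Theorems 5.11 and 5.13]{T} bounds the average in \eqref{eqn.Shift} by a constant times
\[
\lambda^{1/(2^r-2)}+J^{-2^{2-r}}\lambda^{-1/(2^r-2)}\ll\bigl(\lambda+J^{-3}\lambda^{-1}\bigr)^{1/(2^r-2)}\ll q^{2^{-11}/10}\le W^{-2}.
\]
Thus each $\Sigma$ is $O(1/W)$, and together they are $o(1)$. This contradicts \eqref{eqn.Poisson}, and Theorem \ref{thm.Curved} follows.

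\end{document}
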